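\documentclass{article}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{stmaryrd}
\usepackage[left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Rough initial data and long-time behavior for the Langmuir film problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

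\maketitle

\begin{abstract}
We study the inviscid Langmuir layer--Stokesian subfluid (ILLSS) model, in which a planar Jordan curve moves by a nonlocal, area-preserving curvature flow. Mori, Okabe and Sakakibara proved local well-posedness for embedded $H^2$ curves. We prove it for every Jordan curve that is Reifenberg flat with a small constant. This scale-invariant class contains the embedded curves of class $C^1$ and of the critical class $H^{3/2}$, as well as fractal curves of infinite length. The solution is instantly analytic, and it depends H\"older continuously on the datum in the Hausdorff distance. We then show, with no smallness assumption, that curvature blow-up is the only obstruction to relaxation. A solution with bounded curvature cannot touch itself in finite or infinite time; it exists globally and converges exponentially to a circle. Flat curves near a circle converge unconditionally. Whether the curvature can blow up for other data remains open.
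\end{abstract}

\section{Introduction}
\label{sec:intro}

A Langmuir film is a layer of amphiphilic molecules, one molecule thick, floating on water. When two phases coexist in the film, line tension pulls each domain toward a round shape, and the viscosity of the water resists the motion. Alexander and collaborators \cite{Alexander} described this balance by the inviscid Langmuir layer--Stokesian subfluid (ILLSS) model. In experiments and simulations, even a bola, made of two heads joined by a long thin tether, relaxes to a disc.

Let $\Gamma(t)\subset\R^2$ be the boundary of the domain, with outward normal $\nu$, curvature $\kappa$ and normal velocity $U$. Once the subfluid is eliminated, the surface velocity $u$ and the surface pressure $p$ satisfy
\begin{equation}
    \begin{dcases*}
        \Lambda_{\mathrm{DN}}u+\nabla p=0,\quad \nabla\cdot u=0 & in $\R^2\setminus\Gamma$,\\
        \llbracket u\cdot\nu\rrbracket=0,\quad \llbracket p\rrbracket=\kappa,\quad U=u\cdot\nu & on $\Gamma$,
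    \end{dcases*}
\end{equation}
where $\Lambda_{\mathrm{DN}}=(-\triangle)^{1/2}$ and $\llbracket\cdot\rrbracket$ is the inner trace minus the outer one. Mori, Okabe and Sakakibara \cite{MOS} reduced this system to the boundary integral equation
\begin{equation}
    U=-\cA_\Gamma\kappa,\qquad
    \cA_\Gamma g(z)\coloneqq\frac{g(z)}{\pi}+\frac1{2\pi}\int_\Gamma K(z,y)g(y)\dd s(y),
    \label{eq:BIE}
\end{equation}
with the kernel $K(z,y)\coloneqq(\nu(z)\cdot(z-y))(\nu(y)\cdot(z-y))|z-y|^{-3}$. Their main result \cite[Theorems 5.1 and 5.2]{MOS} is local well-posedness, with instantaneous smoothing, for initial curves $\gamma_0\in H^2(\mathbb{S}^1;\R^2)$ whose chord-arc constant
\[
    |\gamma_0|_*\coloneqq\inf_{x\ne y}\frac{|\gamma_0(x)-\gamma_0(y)|}{d_{\mathbb{S}^1}(x,y)}
\]
is positive. To our knowledge this is the only existence theorem for \eqref{eq:BIE}. The equation is invariant under $\Gamma(t)\mapsto\lambda\Gamma(t/\lambda^2)$, so $H^2$ lies half a derivative above the critical space. The theorem also does not describe how a solution can cease to exist, or how it behaves for large times.

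Two neighboring classes of problems indicate what to expect. For mean curvature flow, Hershkovits \cite{Hershkovits} proved existence and uniqueness from Reifenberg flat sets, and Lauer \cite{Lauer} treated still rougher Jordan curves. Both use the comparison principle, which is not available for \eqref{eq:BIE}. For nonlocal fluid interfaces, such as the Muskat and Peskin problems, there is a critical theory in Lipschitz and Besov spaces; see Chen, Hu and Nguyen \cite{CHN} and the references there. Self-contact has been excluded for several such models under bounds on the regularity of the interface \cite{CS,FIL,GS}. For inextensible filaments in Stokes flow, Zhou \cite{Zhou} showed that a global solution either straightens or loses its chord-arc bound.

This paper makes the following contributions.
\begin{enumerate}
    \item \textbf{Well-posedness for Reifenberg flat curves (Theorem~\ref{thm:wp}):}
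    Equation \eqref{eq:BIE} is locally well posed for every Jordan curve that is sufficiently close to a line at all small scales. The curve need not be a graph at any scale, and its length may be infinite. The solution is real analytic for $t>0$. Flatness is also necessary for the scale-invariant bounds that the solution obeys (Remark~\ref{rem:necessary}).

    \item \textbf{Absence of self-contact (Theorem~\ref{thm:contact}):}
    A solution can be continued as long as its curvature is bounded. No assumption is made on the chord-arc constant or on derivatives of the curvature.

    \item \textbf{Stability of circles (Theorem~\ref{thm:circle}):}
    A flat curve that is close to a circle in the Hausdorff distance evolves for all time and converges to a circle. If $R$ is the limiting radius, every exponential rate below the linear rate $16/(5\pi R^2)$ is achieved.

    \item \textbf{Relaxation for large data (Theorem~\ref{thm:relax}):}
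    For an arbitrary smooth Jordan curve, either the curvature becomes unbounded, or the solution is global and converges exponentially to a circle. For a global solution, a uniform $L^q$ bound on the curvature with any $q>1$ already implies convergence.
\end{enumerate}
We do not prove that the curvature of every solution stays bounded. Remark~\ref{rem:open} discusses this remaining question.

The iteration over scales behind the first result, including the form of the stability estimate, is modeled on \cite{Hershkovits}. Here the nonlocal term must be controlled on curves whose length is unbounded, and a contraction argument replaces the maximum principle. As in \cite{MOS}, we use a DeTurck parametrization and Angenent's parameter trick \cite{Angenent}. The last result rests on a maximum principle for the pressure between touching arcs. The idea of examining the region of largest pressure was suggested by the treatment of equilibrium stresses in the carpenter's rule theorem of Connelly, Demaine and Rote \cite{CDR}.

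Section~\ref{sec:prelim} collects facts about the equation and about flat curves. Section~\ref{sec:wp} proves well-posedness. Section~\ref{sec:contact} excludes self-contact in finite time, and Section~\ref{sec:long} treats the long-time behavior.

\section{Preliminaries}
\label{sec:prelim}

Jordan curves are oriented counterclockwise, with unit tangent $\tau$, so that $\partial_s\tau=-\kappa\nu$. We write $\cL$ for length, $d_H$ for the Hausdorff distance, and $B_r(z)$ for the closed disc. A \emph{smooth solution} is a family of Jordan curves, parametrized by a smooth family of embeddings, whose normal velocity is given by \eqref{eq:BIE}. Unless otherwise stated, $C$ and the constants in $O(\cdot)$ are absolute.

\subsection{The boundary integral equation}

For a smooth Jordan curve $\Gamma$ and $z\notin\Gamma$, put
\begin{equation}
    u(z)\coloneqq\int_\Gamma E(z-y)\,\partial_s\tau(y)\dd s(y),\qquad E(z)\coloneqq\frac{z\otimes z}{2\pi|z|^3}.
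    \label{eq:u}
\end{equation}
We use the following facts from \cite[Lemma 3.3, Propositions 3.4 and 3.7]{MOS}. In the sense of distributions on $\R^2$, one has $\nabla\cdot u=0$ and $\Lambda_{\mathrm{DN}}u+\nabla p=\partial_s\tau\,\delta_\Gamma$. Along each normal line, $u\cdot\nu$ tends to $U$ from both sides. Finally, along a smooth solution,
\begin{equation}
    \frac{\mathrm{d}\cL}{\mathrm{d}t}=-\cD(\Gamma),\qquad
    \cD(\Gamma)\coloneqq\int_\Gamma\kappa\,\cA_\Gamma\kappa\dd s=\|\Lambda_{\mathrm{DN}}^{1/2}u\|_{L^2(\R^2)}^2.
    \label{eq:energy}
\end{equation}
Testing the momentum equation with a divergence-free field $\xi\in C_c^\infty(\R^2;\R^2)$ therefore gives
\begin{equation}
    \Bigl|\int_\Gamma\tau\cdot\partial_s\xi\dd s\Bigr|\le\cD(\Gamma)^{1/2}\|\Lambda_{\mathrm{DN}}^{1/2}\xi\|_{L^2}.
    \label{eq:weak}
\end{equation}

\begin{lemma}
    \label{lem:basic}
    The symmetric operator $\cA_\Gamma$ annihilates constants. Hence circles are stationary and the enclosed area is conserved. Moreover,
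    \[
        \|U\|_{L^\infty}\le\|u\|_{L^\infty}\le C\|\kappa\|_{L^\infty}\bigl(1+\cL\|\kappa\|_{L^\infty}\bigr).
    \]
\end{lemma}

\begin{proof}
    For an arclength parametrization $\gamma$ we have $\partial_s\partial_{s'}|\gamma(s)-\gamma(s')|=-2\delta(s-s')-K(\gamma(s),\gamma(s'))$. Integration in $s'$ gives $\cA_\Gamma1=0$.

    For the bound, rescale so that $\|\kappa\|_{L^\infty}=1$. Cut $\Gamma$ into at most $C(1+\cL)$ arcs, each the graph of a function $k$ on an interval of length at most $1$, with $|k'|\le1$ and $|k''|\le3$. Extend $k$ affinely to $\R$, and put $\zeta=z-(y,k(y))$, $n=(-k'(y),1)$ and $a=z_2-k(z_1)$. Then $|\zeta\cdot n|\le|a|+2\zeta_1^2$ and $\zeta_1^2+a^2\le C|\zeta|^2$. Thus each arc contributes at most $C\int|\zeta\cdot n||\zeta|^{-2}\dd y\le C$ to \eqref{eq:u}.
\end{proof}

\subsection{DeTurck parametrization}

Let primes denote derivatives in the parameter $x\in\T$, where $\T$ is a circle of arbitrary length. Following \cite{MOS}, we consider
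\begin{equation}
    \partial_t\gamma=\frac{\gamma''}{\pi|\gamma'|^2}+F(\gamma)\nu,\qquad
    F(\gamma)(x)\coloneqq\nu(x)\cdot\int_\T E\bigl(\gamma(x+h)-\gamma(x)\bigr)\tau'(x+h)\dd h.
    \label{eq:DT}
\end{equation}
An embedded solution of \eqref{eq:DT} has the normal velocity \eqref{eq:BIE}. Conversely, every smooth solution can be parametrized so as to solve \eqref{eq:DT}, starting from any smooth regular parametrization of its initial curve. To see this, let the points of the curve move normally, and evolve the parameter $x$, viewed as a $\T$-valued function on the curve, by the linear equation $\partial_tx=\pi^{-1}\partial_s^2x$. The maximum principle preserves $\partial_sx>0$, and the inverse map solves \eqref{eq:DT}.

\subsection{Flat curves}

\begin{definition}[Reifenberg \cite{Reifenberg}]
    A Jordan curve $\Gamma$ is \emph{$(\eps,r_0)$-flat} if the following holds. For every $z\in\Gamma$ and $0<r\le r_0$ there is a line $\Pi\ni z$ such that $\Gamma\cap B_r(z)$ lies within distance $\eps r$ of $\Pi$, and $\Pi\cap B_r(z)$ lies within distance $\eps r$ of $\Gamma$.
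\end{definition}

\begin{remark}
    \label{rem:examples}
    Let $\gamma\in W^{1,1}$ satisfy $|\gamma|_*>0$. Suppose that the mean oscillation of $\gamma'$ on every short interval $I$ is at most $\eps|\gamma|_*/10$. On such an interval, $\gamma$ differs from its affine interpolant by at most $\eps|\gamma|_*|I|/10$, and the interpolant has speed at least $|\gamma|_*$. Taking $|I|=2r/|\gamma|_*$ shows that the curve is $(\eps,r_0)$-flat for some $r_0$.

    This applies, for every $\eps$, to $C^1$ embeddings and to $\gamma\in H^{3/2}$ with $|\gamma|_*>0$, because $H^{1/2}\subset\mathrm{VMO}$. The radius $r_0$ is uniform on compact sets of $C^1$ embeddings. Polygons with small exterior angles are also flat. So are Koch snowflakes with a small angle, whose Hausdorff dimension exceeds $1$ \cite{Toro}.
\end{remark}

From now on $\eta>0$ is a small parameter, and
\[
    \eps\coloneqq\eta^5,\qquad \rho\coloneqq\eta^{3/4},\qquad M\coloneqq\eta^{-3},\qquad\text{so that }M^{-1/2}=\rho^2=\eta^{3/2}.
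\]
We write $[\,\cdot\,]_{1/2}$ for the H\"older seminorm of exponent $1/2$.

\begin{definition}
    A smooth Jordan curve $\Sigma$ with arclength parametrization $\gamma_0$ is an \emph{$r$-approximation} of $\Gamma_0$ if
    \begin{enumerate}
        \item[(A1)] $d_H(\Sigma,\Gamma_0)\le\eta r$;
        \item[(A2)] $r\|\gamma_0''\|_\infty+r^{3/2}[\gamma_0'']_{1/2}\le\eta$;
        \item[(A3)] any two points of $\Sigma$ at distance at most $r$ are joined by an arc of $\Sigma$ of length at most $2r$.
    \end{enumerate}
\end{definition}

A smooth Jordan curve is an $r$-approximation of itself for all small $r$. For general flat curves we use Reifenberg's construction.

\begin{lemma}
    \label{lem:approx}
    An $(\eps,r_0)$-flat curve $\Gamma_0$ has an $r$-approximation for every $r\le r_0/20$.
\end{lemma}

\begin{proof}
    Rescale so that $r=1$. Let $\{z_i\}$ be a maximal $1$-separated subset of $\Gamma_0$, and let $\Pi_i$ be the line associated with $B_{20}(z_i)$. The points $z_j$ in $B_{10}(z_i)$ lie within $O(\eps)$ of $\Pi_i$, so they are ordered along it. Every point of $\Pi_i\cap B_{20}(z_i)$ is within $1+O(\eps)$ of some $z_j$, so consecutive points are at distance at most $3$. Lines attached to nearby points make an angle $O(\eps)$, and hence induce the same order up to reversal.

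    Join each $z_i$ to its two neighbors. This produces finitely many closed polygons with sides of length in $[1,3]$. Their union is at Hausdorff distance $O(\eps)$ from $\Gamma_0$, and in each $B_5(z_i)$ it is a single graph of slope $O(\eps)$ over $\Pi_i$. Distinct polygons would be at distance at least $1$, so the connectedness of $\Gamma_0$ leaves only one. Convolve its arclength parametrization with a fixed even mollifier supported in $(-1/4,1/4)$. This changes it by $O(\eps)$ in $W^{1,\infty}$, and the result has second and third derivatives of size $O(\eps)$. Since $C\eps\le\eta$, properties (A1)--(A3) follow.
\end{proof}

\begin{lemma}
    \label{lem:geometry}
    Let $\Gamma_0$ be $(\eps,r_0)$-flat with diameter at most $d_0$. There is $r_*=r_*(\eta,r_0,d_0)\in(0,r_0/20]$ with the following property. Let $\Sigma$ be an $r$-approximation of $\Gamma_0$ with $r\le r_*$, rescaled so that $r=1$. Let $\gamma_0$ be its arclength parametrization on $\T=\R/\cL\mathbb{Z}$. Then $8M\le\cL\le C(r_0/r)^{3/2}$, and for each $x$ there is a unit vector $e$ such that
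    \begin{align}
        |\gamma_0'(x+h)-e|&\le C\eta &&\text{for }|h|\le4M,\label{eq:G1}\\
        |\gamma_0(x+h)-\gamma_0(x)-he|&\le C\eta+C\eta^2(|h|+h^2) &&\text{for }h\in\R,\label{eq:G2}\\
        |\gamma_0(x+h)-\gamma_0(x)|&\ge\tfrac12\min\{|h|,M\} &&\text{for }|h|\le\cL/2.\label{eq:G3}
    \end{align}
    Moreover,
    \begin{equation}
        \int_{M\le|h|\le\cL/2}|\gamma_0(x+h)-\gamma_0(x)|^{-2}\dd h\le CM^{-1/2}.
        \label{eq:G4}
    \end{equation}
\end{lemma}

\begin{proof}
    \textit{Step 1: A single graph.}
    Put $R=\eta^{-4}$, so that $\eps R=\eta$, and require $Rr_*\le r_0$. Choose $z_0\in\Gamma_0$ within $\eta$ of $\gamma_0(x)$, and let $\Pi$ be the line for $B_R(z_0)$. By (A1), $\Sigma\cap B_{R-1}(z_0)$ lies within $2\eta$ of $\Pi$. Follow $\Sigma$ for unit length from a point of $B_{R-2}(z_0)$. By (A2), its angle $\theta$ with $\Pi$ at that point satisfies $|\sin\theta|\le5\eta$.

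    Let $Q$ be the square of side $R$ centered at $z_0$ and aligned with $\Pi$. Each component of $\Sigma\cap Q$ is then a graph over all of $\Pi\cap Q$. Two components would pass within $4\eta$ of each other above $z_0$, which (A3) forbids. Thus $\Sigma\cap Q$ is one graph, of height and slope $O(\eta)$. With $e$ the direction of $\Pi$, this gives $\cL\ge8M$, \eqref{eq:G1} and \eqref{eq:G3}. For $|h|\le M$, estimate \eqref{eq:G2} follows from the height bound and from $1-\gamma_0'\cdot e=O(\eta^2)$. For $|h|\ge M$, its left side is at most $2|h|\le2\eta^3h^2$.

    \textit{Step 2: Growth of length.}
    Let $q=625$, $z\in\Gamma_0$ and $\varrho\le r_0/r$. The projections of a $(\varrho/q)$-separated subset of $\Gamma_0\cap B_\varrho(z)$ onto the approximating line are $\varrho/(2q)$-separated. So $\Gamma_0\cap B_\varrho(z)$ is covered by $4q+1\le q^{5/4}$ discs of radius $\varrho/q$ centered on $\Gamma_0$. By iteration, it is covered by $C\varrho^{5/4}$ unit discs if $\varrho\ge1$. The whole of $\Gamma_0$ is covered by $C(1+d_0/r_0)^2(r_0/r)^{5/4}$ unit discs, and this number is at most $(r_0/r)^{3/2}$ if $r_*$ is small.

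    By Step 1, $\Sigma$ has length at most $C$ in any disc of radius $2$. Hence $\cL\le C(r_0/r)^{3/2}$, and the length of $\Sigma\cap B_\varrho(\gamma_0(x))$ is at most $C\varrho^{3/2}$ for all $\varrho\ge1$. Summing over dyadic annuli and using \eqref{eq:G3} gives \eqref{eq:G4}.
\end{proof}

\subsection{Limits of embedded curves}
\label{subsec:limits}

Suppose that embeddings $\gamma_n$ converge in $C^1$ to a closed curve $\gamma$ with $\gamma'\ne0$. A point $z$ on $\gamma$ has finitely many preimages, say $m$. The $m$ tangent lines at $z$ coincide, since a transversal crossing would persist for $\gamma_n$.

Consequently there is a rectangle centered at $z$ and aligned with this tangent line that has the following property. In a neighborhood of its closure, $\gamma$ and all $\gamma_n$ with $n$ large consist of $m$ graphs over the base, with slopes at most $1/100$, which stay away from the top and bottom sides. The graphs of $\gamma$ all pass through $z$, and those of each $\gamma_n$ are disjoint. The same holds for a family $\gamma(\cdot,t)$ that converges as $t\nearrow T$.

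\section{Well-posedness and regularity}
\label{sec:wp}

We first solve \eqref{eq:DT} from an $r$-approximation for a time $N^2r^2$, where $N$ is a large constant. We then show that the resulting curve is an $Nr$-approximation, so that the step can be repeated. Constants $C_N$ may depend on $N$, and $\eta$ is small depending on $N$.

\subsection{Evolution on one scale}

In this subsection $\gamma_0$ is as in Lemma~\ref{lem:geometry}, with $r=1$. Put
\[
    \|g\|_{1/2}\coloneqq\|g\|_\infty+[g]_{1/2},\qquad
    \|w\|_{2,1/2}\coloneqq\|w\|_\infty+\|w'\|_\infty+\|w''\|_{1/2}.
\]
The first norm is submultiplicative, and $\|g\|_{1/2}\le C(\|g\|_\infty+\|g'\|_\infty)$. We write \eqref{eq:DT} as
\[
    \partial_t\gamma=\frac1\pi\gamma''+\cG(\gamma),\qquad
    \cG(\gamma)\coloneqq\frac1\pi\bigl(|\gamma'|^{-2}-1\bigr)\gamma''+F(\gamma)\nu.
\]
The point of the next lemma is that its constants do not depend on the length of the curve.

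\begin{lemma}
    \label{lem:G}
    The map $w\mapsto\cG(\gamma_0+w)\in C^{1/2}$ extends holomorphically to the ball $\|w\|_{2,1/2}<\rho$ of $C^{2,1/2}(\T;\mathbb{C}^2)$, and $\|\cG(\gamma_0+w)\|_{1/2}\le C\rho^2$ there. On the ball of radius $\rho/2$, its Lipschitz constant is at most $C\rho$.
\end{lemma}

\begin{proof}
    Let $\gamma=\gamma_0+w$ and $\Delta_h=\gamma(\cdot+h)-\gamma$, and let $\Delta_h^0$ be the same difference for $\gamma_0$. By \eqref{eq:G3}, $\Delta_h$ differs from $\Delta_h^0$ by at most $4\rho|\Delta_h^0|$. We may therefore extend the dot product bilinearly and interpret $|a|$ in \eqref{eq:DT} as the principal root $\sqrt{a\cdot a}$. The identities $\nu\cdot\gamma'=0$ and $\tau'\cdot\gamma'=0$ persist. The first term of $\cG$ is a product of two factors of norm $O(\rho)$. Since $\|\nu\|_{1/2}\le C$, it remains to bound $F$.

    Let $\chi(h)$ be a cutoff that equals $1$ for $|h|\le M$ and vanishes for $|h|\ge2M$, with $|\chi'|\le C/M$. Put $b_h=\Delta_h/h=\int_0^1\gamma'(\cdot+\theta h)\dd\theta$. By the two identities above, the part of $F$ that contains $\chi$ is
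    \[
        \frac1{2\pi}\int\chi(h)\,\frac{\bigl(\nu\cdot(b_h-\gamma')\bigr)\bigl((b_h-\gamma'(\cdot+h))\cdot\tau'(\cdot+h)\bigr)}{|h|\,|b_h|^3}\dd h.
    \]
    Using $\|\gamma''\|_{1/2}\le2\rho$, and also \eqref{eq:G1} when $1\le|h|\le2M$, we obtain
    \[
        \|b_h-\gamma'\|_{1/2}+\|b_h-\gamma'(\cdot+h)\|_{1/2}\le C\rho\min\{|h|,1\}.
    \]
    In addition, $\|\tau'\|_{1/2}\le C\rho$ and $\||b_h|^{-3}\|_{1/2}\le C$. So this part has norm at most $C\rho^3\log M\le C\rho^2$.

    After an integration by parts, the remaining part of $F$ is
    \[
        -\nu\cdot\int_\T\partial_h\bigl[(1-\chi(h))E(\Delta_h)\bigr]\tau(\cdot+h)\dd h.
    \]
    The integrand vanishes for $|h|<M$. Elsewhere, it and its $x$-derivative are bounded by $C|\Delta_h^0|^{-2}$. By \eqref{eq:G4}, this part has norm at most $CM^{-1/2}=C\rho^2$.

    The map is thus bounded, and its value at each $x$ is holomorphic in $w$. Hence it is holomorphic, and Cauchy's estimate gives the Lipschitz bound.
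\end{proof}

Let $S(t)=\exp(t\partial_x^2/\pi)$. Its kernel is even, so it preserves affine functions. If $\eta N^2\le1$, then \eqref{eq:G2} and (A2) give, for $0<t\le3N^2$,
\begin{equation}
    \|S(t)\gamma_0-\gamma_0\|_{2,1/2}\le C\eta,\qquad
    \|\partial_x^kS(t)\gamma_0\|_\infty\le C\eta\,t^{-k/2}\quad(k=2,3).
    \label{eq:linear}
\end{equation}

\begin{proposition}
    \label{prop:one}
    Let $w_0$ be smooth and real, with $\|w_0\|_{2,1/2}\le\rho/8$. Then \eqref{eq:DT} has a solution $\gamma(t)=S(t)(\gamma_0+w_0)+v(t)$ on $[0,2N^2]$, with $v(0)=0$, that has the following properties.
    \begin{enumerate}
        \item[{\rm(i)}] $\|\gamma(t)-\gamma_0\|_{2,1/2}\le\rho/4$ and $\|v(t)\|_{2,1/2}\le C_N\rho^2$. For a second datum $\tilde w_0$,
        \[
            \|v(t)-\tilde v(t)\|_{2,1/2}\le C_N\rho\|w_0-\tilde w_0\|_{2,1/2}.
        \]
        \item[{\rm(ii)}] Each $\gamma(t)$ is an embedding, and $\gamma$ is real analytic for $t>0$. The Cauchy bounds on its derivatives depend only on $N$, $\eta$ and a positive lower bound for $t$.
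        \item[{\rm(iii)}] Every smooth solution that starts from the curve $\gamma_0+w_0$ coincides with this one.
    \end{enumerate}
\end{proposition}

\begin{proof}
    \textit{Step 1: Contraction.}
    Let $X$ be the space of $w\in C([0,3N^2];C^2)$ with finite norm $\sup_t\|w(t)\|_{2,1/2}$. We use the classical Schauder estimate for the heat equation on $\R$ \cite[Chapter 5]{Lunardi}. It states that, for $g$ continuous with $\sup_t\|g(t)\|_{1/2}<\infty$, the function $\int_0^tS(t-s)g(s)\dd s$ belongs to $X$ and has norm at most $C_N\sup_t\|g(t)\|_{1/2}$. The constant is independent of the period. By Lemma~\ref{lem:G} and \eqref{eq:linear}, the map
    \[
        w\longmapsto S(t)(\gamma_0+w_0)-\gamma_0+\int_0^tS(t-s)\,\cG(\gamma_0+w(s))\dd s
    \]
    sends the ball of radius $\rho/2$ of $X$ into the ball of radius $\rho/8+C\eta+C_N\rho^2\le\rho/4$. Its Lipschitz constant is at most $C_N\rho\le1/2$. The fixed point satisfies (i), and it yields embeddings by \eqref{eq:G3}.

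    For (iii), parametrize the smooth solution so that it solves \eqref{eq:DT}. It agrees with the fixed point as long as it stays in the ball of radius $\rho/2$. By continuity, it never leaves the ball of radius $\rho/4$.

    \textit{Step 2: Analyticity.}
    For complex $\lambda,\mu$ with $|\lambda-1|,|\mu|<\rho^2$, consider
    \[
        \partial_t\gamma=\lambda\bigl(\pi^{-1}\gamma''+\cG(\gamma)\bigr)+\mu\gamma'.
    \]
    The new terms have size and Lipschitz constant $O(\rho^2)$ on the ball. Step 1 therefore yields a solution $\gamma^{\lambda,\mu}$ that is holomorphic in $(\lambda,\mu)$, with $|\gamma^{\lambda,\mu}-\gamma_0|\le\rho$.

    For real parameters and $t\le2N^2$, the function $\gamma(x+\mu t,\lambda t)$ solves the same problem. It lies within $\rho/4+C\eta+C_N\rho^2\le\rho/2$ of $\gamma_0$ in the norm $\|\cdot\|_{2,1/2}$. Hence $\gamma(x+\mu t,\lambda t)=\gamma^{\lambda,\mu}(x,t)$. For fixed $x$ and $t>0$, the map $(\lambda,\mu)\mapsto(x+\mu t,\lambda t)$ is an affine isomorphism, and (ii) follows.
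\end{proof}

\subsection{Passage to the next scale}

Put $\|w\|_{(r)}\coloneqq\|w\|_\infty+r\|w'\|_\infty+r^2\|w''\|_\infty+r^{5/2}[w'']_{1/2}$. We call $\tilde\Sigma$ \emph{$\delta$-close to $\Sigma$ at scale $r$} if it has a smooth parametrization $\gamma_0+w$ with $\|w\|_{(r)}\le\delta$, where $\gamma_0$ is the arclength parametrization of $\Sigma$.

\begin{lemma}
    \label{lem:next}
    There are absolute constants $N\ge2$ and $\eta_0>0$ such that the following holds for $\eta\le\eta_0$. Let $\Sigma$ be an $r$-approximation of $\Gamma_0$ with $r\le r_*$, and let $\Sigma(t)$ be the solution given by Proposition~\ref{prop:one} with $w_0=0$.
    \begin{enumerate}
        \item[{\rm(i)}] For $0\le t\le2N^2r^2$, we have $d_H(\Sigma(t),\Gamma_0)\le C\eta r$ and $|\kappa|\le C\eta/r$. Within distance $Mr/4$ of any of its points, $\Sigma(t)$ is a single graph of slope $O(\eta)$.
        \item[{\rm(ii)}] The curve $\Sigma(N^2r^2)$ is an $Nr$-approximation of $\Gamma_0$.
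        \item[{\rm(iii)}] Let $\tilde\Sigma(t)$ be a smooth solution that starts $\delta$-close to $\Sigma$ at scale $r$, with $\delta\le\rho r/8$. Then $d_H(\Sigma(t),\tilde\Sigma(t))\le2\delta$ for $t\le N^2r^2$. At $t=N^2r^2$, the curve $\tilde\Sigma(t)$ is $N^{1/2}\delta$-close to $\Sigma(t)$ at scale $Nr$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Take $r=1$. Since $C_N\rho^2\le\eta$ for small $\eta$, \eqref{eq:linear} gives $\|\gamma(t)-\gamma_0\|_{2,1/2}\le C\eta$. Together with \eqref{eq:G1} and \eqref{eq:G3}, this proves (i). It also proves (A3) at scale $N$, and (A1) at scale $N$ provided $N\ge C$.

    At $t=N^2$, \eqref{eq:linear} and interpolation give
    \[
        N\|\gamma''\|_\infty+N^{3/2}[\gamma'']_{1/2}\le C\eta/N+C_N\rho^2.
    \]
    We have $1/2\le|\gamma'|\le2$ and $\|\gamma''\|_\infty[\gamma']_{1/2}\le C\eta^{3/2}=C\rho^2$. So the same estimate, with larger constants, holds for the arclength parametrization. This is (A2) at scale $N$, provided $N$ is large and $\eta$ is then small.

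    In (iii), the difference of the two parametrizations is $S(t)w_0+\tilde v-v$. Its supremum is at most $(1+C_N\rho)\delta\le2\delta$. At $t=N^2$ we have
    \[
        \|S(N^2)w_0\|_{(N)}\le C\delta,\qquad\|\tilde v-v\|_{(N)}\le C_N\rho\,\delta\le\delta.
    \]
    Compose both parametrizations with the change of variable $\varphi$ that makes $\gamma(N^2)$ an arclength parametrization. Since $1/2\le\varphi'\le2$ and $\|\varphi''\|_{1/2}\le C\eta\le N^{-3/2}$, this multiplies $\|\cdot\|_{(N)}$ by at most $C$. The result is at most $C\delta\le N^{1/2}\delta$ for large $N$.
\end{proof}

We fix $N$ from now on, so that $C_N$ becomes an absolute constant.

\begin{lemma}
    \label{lem:match}
    Let $\Gamma_0$ and $\tilde\Gamma_0$ be $(\eps,r_0)$-flat with diameters at most $d_0$. Let $\Sigma$ and $\tilde\Sigma$ be $r$-approximations of them, with $r\le r_*$. If $d_H(\Gamma_0,\tilde\Gamma_0)\le\eta r$, then $\tilde\Sigma$ is $C\eta r$-close to $\Sigma$ at scale $r$.
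\end{lemma}

\begin{proof}
    Take $r=1$. Since $d_H(\Sigma,\tilde\Sigma)\le3\eta$, Step 1 of the proof of Lemma~\ref{lem:geometry} shows that both curves are locally single graphs, of height and slope $O(\eta)$, over the same line. Thus each normal segment of $\Sigma$ of length $1$, centered on $\Sigma$, meets $\tilde\Sigma$ exactly once, and it does so transversally.

    In the arclength parametrizations $\gamma_0$ and $\tilde\gamma_0$, this correspondence is a diffeomorphism $\varphi_0$ with $\tilde\gamma_0\circ\varphi_0-\gamma_0=O(\eta)$ and $\varphi_0'=1+O(\eta)$. Convolve the lift of $\varphi_0$ with a fixed even mollifier. The resulting diffeomorphism $\varphi$ satisfies
    \[
        |\varphi-\varphi_0|+|\varphi'-1|+|\varphi''|+|\varphi'''|\le C\eta.
    \]
    By (A2), $w=\tilde\gamma_0\circ\varphi-\gamma_0$ obeys $\|w\|_\infty+\|w''\|_{1/2}\le C\eta$. Interpolation bounds $w'$.
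\end{proof}

\subsection{Well-posedness}

\begin{theorem}
    \label{thm:wp}
    There are absolute constants $0<\eps_0<\eps_1$ with the following property. Let $\Gamma_0$ be an $(\eps,r_0)$-flat Jordan curve of diameter at most $d_0$, where $0<\eps\le\eps_0$, and put $\eta=\eps^{1/5}$. Then there exist $T=T(\eps,r_0,d_0)>0$ and a smooth solution $(\Gamma(t))_{0<t\le T}$ of \eqref{eq:BIE} such that the following hold.
    \begin{enumerate}
        \item[{\rm(i)}] \textbf{Regularity.} Each $\Gamma(t)$ is real analytic and $(\eps_1,r_0/2)$-flat, and
        \[
            d_H(\Gamma(t),\Gamma_0)\le C\eta\sqrt t,\qquad\|\kappa(t)\|_{L^\infty}\le C\eta/\sqrt t.
        \]
        \item[{\rm(ii)}] \textbf{Uniqueness.} Let $\hat\Gamma(t)$ be a smooth solution with $d_H(\hat\Gamma(t),\Gamma_0)\to0$ as $t\searrow0$. Suppose that, for some $r>0$, it is $(\eps_1,r)$-flat for all small $t$. Then $\hat\Gamma(t)=\Gamma(t)$ whenever both are defined.
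        \item[{\rm(iii)}] \textbf{Stability.} If $\tilde\Gamma_0$ satisfies the same hypotheses and $\delta=d_H(\Gamma_0,\tilde\Gamma_0)$, then
        \[
            d_H(\Gamma(t),\tilde\Gamma(t))\le C\bigl(\delta+\delta^{1/2}t^{1/4}\bigr)\qquad(0<t\le T).
        \]
        \item[{\rm(iv)}] \textbf{Compactness.} Fix $t_*\in(0,T]$. The curves $\Gamma(t)$ with $t_*\le t\le T$, arising from all such data, form a precompact set of $C^\infty$ embeddings, up to translation and reparametrization.
    \end{enumerate}
\end{theorem}

\begin{proof}
    Set $\eps_1=\eta_0^5$. In Steps 1--4 we assume only that $\eps\le\eps_1$. For $j\in\mathbb{Z}$ put
    \[
        \varrho_j=N^{-j},\qquad t_j=\frac{N^2}{N^2-1}\varrho_j^2,\qquad\text{so that }t_{j-1}-t_j=N^2\varrho_j^2.
    \]
    Choose $J$ with $\varrho_J\le r_*$, and let $T=t_J$.

    \textit{Step 1: Approximate solutions.}
    For $j>J$, choose a $\varrho_j$-approximation of $\Gamma_0$ by Lemma~\ref{lem:approx}, and start the flow from it at time $t_j$. Repeated use of Lemma~\ref{lem:next} gives a solution $\Gamma^j(t)$ on $[t_j,T]$ such that $\Gamma^j(t_i)$ is a $\varrho_i$-approximation for $J\le i\le j$. The pieces join smoothly, because consecutive intervals of existence overlap and Proposition~\ref{prop:one}(iii) applies. On $[t_i,t_{i-1}]$, the quantity $\sqrt t$ is comparable to $\varrho_i$. Hence $\Gamma^j$ satisfies the two bounds in (i).

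    \textit{Step 2: Comparison.}
    Let $\tilde\Gamma^k$ be constructed in the same way from $\tilde\Gamma_0$. Suppose that $\delta\le\eta\varrho_i$ and $J\le i<\min\{j,k\}$. By Lemma~\ref{lem:match}, the two solutions are $C\eta\varrho_i$-close at scale $\varrho_i$ at time $t_i$. By Lemma~\ref{lem:next}(iii) and induction, they are $C\eta N^{n/2}\varrho_i$-close at scale $N^n\varrho_i$ at time $t_{i-n}$. The smallness hypothesis of that lemma holds at every step, since $C\eta\le\rho/8$. Therefore
    \begin{equation}
        d_H(\Gamma^j(t),\tilde\Gamma^k(t))\le C\eta\,\varrho_i^{1/2}t^{1/4}\qquad(t_i\le t\le T).
        \label{eq:compare}
    \end{equation}

    \textit{Step 3: Existence.}
    Take $\tilde\Gamma_0=\Gamma_0$ in \eqref{eq:compare}. It follows that $\Gamma^j(t)$ converges in $d_H$ to a limit $\Gamma(t)$ that does not depend on the chosen approximations.

    The open intervals $(t_i,t_i+2N^2\varrho_i^2)$ with $i>J$ cover $(0,T]$. On compact subsets of each of them, Lemma~\ref{lem:geometry} and Proposition~\ref{prop:one} bound the length, the inverse chord-arc constant and all derivatives of the parametrizations of $\Gamma^j$. These bounds are uniform in $j$ and in $\Gamma_0$. So $\Gamma(t)$ is an analytic solution that satisfies (iv) and the two bounds in (i).

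    At scales $r\le\sqrt t$, the curve $\Gamma(t)$ is a single graph with curvature at most $C\eta/\sqrt t$. At scales $\sqrt t\le r\le r_0/2$, it is within $C\eta r$ of $\Gamma_0$. Hence it is $(C\eta,r_0/2)$-flat.

    \textit{Step 4: Stability.}
    We may assume $\delta>0$. Let $i$ be the largest integer with $\delta\le\eta\varrho_i$, so that $\eta\varrho_i<N\delta$. For $t\ge t_i$, (iii) follows from \eqref{eq:compare}. For $t<t_i$, the distance is at most $\delta+C\eta\sqrt t\le C\delta$.

    \textit{Step 5: Uniqueness.}
    An $r$-approximation with parameter $\eta$ is also one with parameter $\eta_0$. So, on common time intervals, $\Gamma(t)$ does not depend on the choice of $(\eps,r_0,d_0)$.

    Let $\hat\Gamma$ be as in (ii), and let $s>0$ be small. For large $j$, the curve $\hat\Gamma(s)$ is a $\varrho_j$-approximation of itself. The corresponding approximate solution is $\hat\Gamma(s+t-t_j)$, by Proposition~\ref{prop:one}(iii). Hence the solution constructed from $\hat\Gamma(s)$ is $\hat\Gamma(s+\cdot)$, on a time interval independent of $s$. Apply Step 4 with $\eps=\eps_1$ to the data $\hat\Gamma(s)$ and $\Gamma_0$, and let $s\searrow0$. This gives $\hat\Gamma(t)=\Gamma(t)$ for small $t$. The equality persists by Proposition~\ref{prop:one}(iii).

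    Finally, choose $\eps_0$ so small that the flatness constant $C\eps_0^{1/5}$ of Step 3 is at most $\eps_1$.
\end{proof}

By Remark~\ref{rem:examples} and part (ii), this solution agrees with that of \cite{MOS} when the datum is an embedded $H^2$ curve. We denote by $(0,T_{\max})$ its maximal interval of existence as a smooth solution. The length is nonincreasing, so the diameter stays bounded. Theorem~\ref{thm:wp} therefore yields the continuation principle
\begin{equation}
    T_{\max}<\infty\quad\Longrightarrow\quad\text{there is no $r>0$ such that $\Gamma(t)$ is $(\eps_0,r)$-flat for all $t$ near $T_{\max}$.}
    \label{eq:continue}
\end{equation}

\begin{remark}
    \label{rem:necessary}
    By Lemma~\ref{lem:next}(i), $\Gamma(t)$ has an embedded tubular neighborhood of width $\sqrt t/(C\eta)$. Conversely, suppose that smooth Jordan curves $\Gamma(t)$ have such neighborhoods and satisfy $d_H(\Gamma(t),\Gamma_0)\le C\eta\sqrt t$ for small $t$. Taking $t=r^2$ shows that $\Gamma_0$ is within $O(\eta r)$ of a line at each small scale $r$. Up to the value of the small constant, flat curves are thus exactly the data that admit solutions with these scale-invariant bounds.
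\end{remark}

\section{Absence of self-contact}
\label{sec:contact}

If two arcs with bounded curvature are at distance $\ell^2$, they stay that close over a length of order $\ell$. A bound on the curvature alone does not give a Lipschitz bound on $u$. Instead of following the distance between the arcs, we therefore follow the area trapped between them in a moving window of radius $\ell$.

\subsection{The area between nearby arcs}

Let $\Gamma$ be a smooth Jordan curve with $|\kappa|\le1$ and $\cL\le\cL_0$, and let $0<a\le1$. Suppose that $\Gamma$ contains the graphs of functions $k_1<\dots<k_m$ on $[-a,a]$, with $m\ge2$ and
\[
    |k_j''|\le2,\qquad k_1(0)=k_1'(0)=0.
\]
Suppose also that the rest of $\Gamma$ lies outside $B_{a/2}(0)$. Let $G$ be the region between the graphs of $k_1$ and $k_m$, and put $g=k_m-k_1$. Fix a smooth radial function $0\le\phi\le1$ that equals $1$ on $B_{1/2}(0)$ and is supported in $B_1(0)$. Define
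\[
    \Phi(z)\coloneqq\phi(z/\ell),\qquad\mm\coloneqq\int_G\Phi\dd z.
\]

\begin{lemma}
    \label{lem:window}
    There are $\ell_0=\ell_0(a)>0$ and $C_*=C_*(a,\cL_0)$ such that the following hold for $0<\ell\le\ell_0$.
    \begin{enumerate}
        \item[{\rm(i)}] If $g(0)\le\ell^2$, then $\mm\le4\ell^3$. If $\mm\le8\ell^3$, then $g(0)\le36\ell^2$.
        \item[{\rm(ii)}] Suppose that $4\ell^3\le\mm\le8\ell^3$. Let $V\in\R^2$ satisfy $V_1=\mm^{-1}\int_Gu_1\Phi\dd z$ and $|V_2|\le\|u\|_{L^\infty}$. Then
        \[
            \Bigl|\int_G(u-V)\cdot\nabla\Phi\dd z\Bigr|\le C_*\ell^3\log(1/\ell).
        \]
    \end{enumerate}
\end{lemma}

\begin{proof}
    We have $|g(y)+g(-y)-2g(0)|\le4y^2$. Integration over $0\le y\le\ell$ gives the first claim in (i). If $g(0)>36\ell^2$, then for each $0\le y\le\ell/4$ one of the values $g(\pm y)$ exceeds $35\ell^2$. Hence $\mm\ge35\ell^3/4>8\ell^3$ for small $\ell$, which proves the second claim. In the rest of the proof, $C$ may depend on $a$ and $\cL_0$.

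    \textit{Step 1: Reduction.}
    The function $k_j-k_1$ is nonnegative, and by (i) it is at most $36\ell^2$ at the origin. Evaluating it at $\pm\ell$ gives $|k_j'(0)|\le C\ell$. Thus
    \begin{equation}
        |k_j'(y)|\le C(\ell+|y|),\qquad|k_j(y)|\le C(\ell^2+y^2).
        \label{eq:kj}
    \end{equation}
    In particular, $G\cap B_\ell(0)$ lies in the box $Q=\{|z_1|\le\ell,\ |z_2|\le C\ell^2\}$. Since $\phi$ is radial, $|\partial_2\Phi|\le C|z_2|/\ell^2\le C$ on $Q$. By Lemma~\ref{lem:basic}, the second component of $u-V$ therefore contributes at most $C\ell^3$.

    The first component contributes $\int_Gu_1\Theta\dd z$, where
    \[
        \Theta\coloneqq\partial_1\Phi-\Bigl(\mm^{-1}\int_G\partial_1\Phi\dd z\Bigr)\Phi.
    \]
    Since $\mm\ge4\ell^3$, this function satisfies
    \[
        \int_G\Theta\dd z=0,\qquad|\Theta|\le C\ell^{-1},\qquad|\nabla\Theta|\le C\ell^{-2},\qquad\int_G|\Theta|\dd z\le C\ell^2.
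    \]
    The part of $u$ generated by the rest of $\Gamma$ is Lipschitz on $Q$, with constant $C$, so it contributes at most $C\ell^3$. It remains to treat one graph $k=k_j$, since $m\le\cL_0/(2a)$.

    Put $\zeta=z-(y,k(y))$ and $n=(-k'(y),1)$. Along the graph, $\partial_s\tau\dd s=\pm\kappa\,n\dd y$. By \eqref{eq:u}, its contribution is at most $\int_{-a}^a|I(y)|\dd y$, where
    \[
        I(y)\coloneqq\int_G\Theta(z)H(z,y)\dd z,\qquad H(z,y)\coloneqq\frac{\zeta_1\,(\zeta\cdot n)}{|\zeta|^3}.
    \]
    By \eqref{eq:kj}, $|\zeta\cdot n|\le C(\ell^2+y^2)$ for $z\in Q$.

    \textit{Step 2: The range $|y|\ge2\ell$.}
    Here $|\zeta|\ge|y|/2$ on $Q$. Differentiation in $z$ gives $|\partial_1H|\le C/|y|$ and $|\partial_2H|\le C/y^2$. So $H$ oscillates by at most $C\ell/|y|$ on $Q$. Since $\Theta$ has mean zero on $G$, we obtain $|I(y)|\le C\ell^3/|y|$. The integral over this range is at most $C\ell^3\log(1/\ell)$.

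    \textit{Step 3: The range $|y|\le2\ell$.}
    We write $H=-\partial_1\bigl((\zeta\cdot n)/|\zeta|\bigr)+n_1/|\zeta|$. The function $(\zeta\cdot n)/|\zeta|$ is bounded, lies in $W^{1,1}_{\mathrm{loc}}$, and is continuous except at one point. Integration by parts gives
    \[
        I(y)=\int_G\frac{(\zeta\cdot n)\,\partial_1\Theta+n_1\Theta}{|\zeta|}\dd z-\int_{\partial G}\Theta\,\frac{\zeta\cdot n}{|\zeta|}\,\nu_1^G\dd s,
    \]
    where $\nu^G$ is the outward normal of $G$. The numerator in the first integral is bounded by $C$, and $\int_Q|\zeta|^{-1}\dd z\le C\ell^2\log(1/\ell)$. In the second integral, $|\Theta\nu_1^G|\le C$ by \eqref{eq:kj}, and $|\zeta\cdot n|/|\zeta|\le C\min\{1,\ell^2/|\zeta_1|\}$. Hence $|I(y)|\le C\ell^2\log(1/\ell)$, and this range also contributes at most $C\ell^3\log(1/\ell)$.
\end{proof}

\subsection{Continuation theorem}

\begin{theorem}
    \label{thm:contact}
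    If a smooth solution of \eqref{eq:BIE} has a finite maximal time $T_{\max}$, then
    \[
        \limsup_{t\nearrow T_{\max}}\|\kappa(t)\|_{L^\infty}=\infty.
    \]
\end{theorem}

\begin{proof}
    Suppose not, and write $T=T_{\max}$. After rescaling, $|\kappa|\le1$ and $\cL\le\cL_0$ for $t$ near $T$. By Lemma~\ref{lem:basic}, $|u|$ and $|U|$ are at most a constant $u_*$.

    \textit{Step 1: The limit curve.}
    Parametrize the solution so that $\partial_t\gamma=U\nu$. Then $\partial_t\log|\gamma'|=\kappa U$ is bounded, and $\tau$ is uniformly Lipschitz in $x$. So $\gamma(\cdot,t)$ converges in $C^1$ to a regular closed curve as $t\nearrow T$. If this curve were injective, Remark~\ref{rem:examples} would contradict \eqref{eq:continue}. Hence it has a point $z_0$ with $m\ge2$ preimages.

    By Subsection~\ref{subsec:limits}, in a rectangle around $z_0$ and for $t\in[t_1,T)$, the curve $\Gamma(t)$ consists of $m$ disjoint graphs. Their order does not change in time. Fix $a>0$ small compared with the rectangle. Increase $t_1$ so that all the graphs pass within $a$ of $z_0$, and so that $2u_*(T-t_1)\le a/2$.

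    Let $X$ be any point of the lowest graph within distance $a$ of $z_0$. In the frame centered at $X$ and aligned with the tangent at $X$, the hypotheses of Lemma~\ref{lem:window} hold. We write $g(X,t)$ for the corresponding value of $g(0)$.

    \textit{Step 2: A moving window.}
    Fix $\ell\le\ell_0$, and suppose that $g(X,t')\le\ell^2$ at some time $t'<T$. Move $X$ backward in time along the lowest graph, with tangential velocity $V_1$ as in Lemma~\ref{lem:window}(ii). This is an ordinary differential equation for the parameter of $X$ with a continuous right side, so Peano's theorem provides a solution. The normal velocity of $X$ is that of the curve, and hence $|\dot X|\le2u_*$.

    Let $\mm(t)=\int_{G(t)}\Phi(z-X(t))\dd z$. All $m$ graphs move with normal velocity $u\cdot\nu$, and $\nabla\cdot u=0$. The transport and divergence theorems, applied between consecutive graphs, give
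    \[
        \frac{\mathrm{d}\mm}{\mathrm{d}t}=\int_{G(t)}(u-\dot X)\cdot\nabla\Phi(z-X)\dd z.
    \]
    By Lemma~\ref{lem:window}, $\mm(t')\le4\ell^3$, and $\mm$ needs a time of at least $4/(C_*\log(1/\ell))$ to pass from $4\ell^3$ to $8\ell^3$. Therefore
    \begin{equation}
        g(X(t),t)\le(6\ell)^2\qquad\text{for }\max\Bigl\{t_1,\ t'-\frac{4}{C_*\log(1/\ell)}\Bigr\}\le t\le t'.
        \label{eq:step}
    \end{equation}

    \textit{Step 3: Iteration.}
    Fix $\ell_*\le\ell_0$. For every $\ell>0$ there are a time $t'$ close to $T$ and a point $X$ on the lowest graph with $|X-z_0|\le a/2$ and $g(X,t')\le\ell^2$. Apply \eqref{eq:step} successively with the radii $\ell,6\ell,6^2\ell,\dots$, as long as they do not exceed $\ell_*$. By the choice of $t_1$, the point $X$ stays within $a$ of $z_0$. The total time available is
    \[
        \frac{4}{C_*}\sum_{n\ge0,\ 6^n\ell\le\ell_*}\frac{1}{\log(1/(6^n\ell))},
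    \]
    which tends to infinity as $\ell\to0$. For small $\ell$ we therefore reach the time $t_1$, at a point with $g(X,t_1)\le36\ell_*^2$. Since $\ell_*$ is arbitrary, the lowest and highest graphs touch at time $t_1$. This contradicts the embeddedness of $\Gamma(t_1)$.
\end{proof}

\section{Long-time behavior}
\label{sec:long}

We say that a global solution \emph{relaxes to a circle} if there are a point $c$ and a radius $R>0$ with the following property. For large $t$, the curve $\Gamma(t)$ is the polar graph about $c$ of a function $R+f(\cdot,t)$, and
\[
    \|f(\cdot,t)\|_{C^k}\le C_{k,\omega}\,\mathrm{e}^{-\omega t}\qquad\text{for all }k\ge0\text{ and all }\omega<\frac{16}{5\pi R^2}.
\]
Then $\pi R^2$ is the conserved area. The number $16/(5\pi R^2)$ is the slowest relaxation rate of the linear theory; see Stone and McConnell \cite{SM}.

\subsection{Stability of circles}

\begin{theorem}
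    \label{thm:circle}
    For every $r_0>0$ there is $\delta>0$ with the following property. If $\Gamma_0$ is $(\eps_0,r_0)$-flat and lies within Hausdorff distance $\delta$ of a unit circle, then the solution is global and relaxes to a circle.
\end{theorem}

\begin{proof}
    \textit{Step 1: Global existence.}
    Let $\mathcal{U}$ be the set of smooth curves within a small fixed $C^1$ distance of a unit circle. These curves are $(\eps_0,r)$-flat with a common $r$, so they have a common existence time $T'$. Let $\mathcal{K}$ be the set of curves reached at times in $[T'/2,T']$ from data in $\mathcal{U}$ that enclose area $\pi$.

    By Theorem~\ref{thm:wp}(iv) and the equality case of the isoperimetric inequality, the $C^2$ distance from a curve in $\mathcal{K}$ to the set of unit circles tends to zero with $\cL-2\pi$. In particular, the curve belongs to $\mathcal{U}$ if $\cL-2\pi$ is small. Now take a datum in $\mathcal{U}$ that encloses area $\pi$ and has $\cL-2\pi$ small. Since $\cL$ is nonincreasing, we can restart the flow at every multiple of $T'/2$. The solution is global. For $t\ge T'/2$ it stays in $\mathcal{K}$, and it stays as close to a unit circle in $C^2$ as we wish.

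    For $\Gamma_0$ as in the theorem, decrease $r_0$ so that the unit circle is also $(\eps_0,r_0)$-flat. By Theorem~\ref{thm:wp}(iii) and (iv), $\Gamma(T)$ tends smoothly to the circle as $\delta\to0$. After a dilation that normalizes the area, $\Gamma(T)$ is a datum of the kind just considered.

    \textit{Step 2: Dissipation near the circle.}
    Write $\Gamma(t)$ as the polar graph of $1+f$ about the centroid of the enclosed region. Let $f_n$ be the coefficients of $f$ in the orthonormal Fourier basis, and let $o(1)$ denote quantities that vanish with $\|f\|_{C^2}$. The area and centroid conditions give $f_0,f_{\pm1}=O(\|f\|_{L^2}^2)$ and $\int f=-\frac12\int f^2$. Hence
    \[
        \cL-2\pi=\frac{1+o(1)}2\sum_{|n|\ge2}(n^2-1)|f_n|^2,\qquad
        \|\kappa-1+f+f''\|_{L^2}=o(1)\|f\|_{H^2}.
    \]
    In the polar angles $\vartheta$ and $\vartheta'$, the kernel $K$ is $O(|\vartheta-\vartheta'|)$. It therefore converges uniformly to its value on the unit circle, which is $-\frac12|\sin\frac{\vartheta-\vartheta'}2|$. On the circle, $\cA_\Gamma$ has the eigenvalues $4n^2/(\pi(4n^2-1))$. Since $\cA_\Gamma1=0$, we may replace $\kappa$ by $\kappa-1$ in \eqref{eq:energy}, and we find
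    \[
        \cD=(1+o(1))\sum_{|n|\ge2}\frac{4n^2(n^2-1)^2}{\pi(4n^2-1)}|f_n|^2\ge\Bigl(\frac{32}{5\pi}-o(1)\Bigr)(\cL-2\pi).
    \]

    \textit{Step 3: Convergence.}
    By \eqref{eq:energy} and Step 2, $\cL-2\pi\to0$. By Step 1, $\|f\|_{C^2}\to0$. Using Step 2 again, we obtain $\|f\|_{H^1}=O(\mathrm{e}^{-\omega t})$ for every $\omega<16/(5\pi)$. Interpolation with the uniform bounds on $\mathcal{K}$ gives the same range of rates in every $C^k$. The centroid moves with speed at most $C\|U\|_{L^\infty}\le C\|\kappa-1\|_{L^\infty}$, so it converges at these rates too.
\end{proof}

\subsection{Curves with small dissipation}

A smooth Jordan curve with $\cD=0$ is a circle, but limits of Jordan curves may touch themselves. They could conceivably form an equilibrium foam, with cells separated by films of zero thickness. The next proposition excludes this. Connectedness is essential here, since any union of disjoint circles is stationary.

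\begin{proposition}
    \label{prop:rigid}
    Let $\Gamma_n$ be smooth Jordan curves of bounded length whose unit tangents are equicontinuous as functions of arclength. Suppose that $\cD(\Gamma_n)\to0$. Then, after translation, a subsequence of their constant-speed parametrizations converges in $C^1$ to a circle traversed once.
\end{proposition}

\begin{proof}
    \textit{Step 1: The limiting pressure.}
    Equicontinuity bounds the lengths from below. After translating and passing to a subsequence, the parametrizations converge in $C^1$ to a regular closed curve $\gamma$ of rotation index $1$. By \eqref{eq:weak}, the distribution $\xi\mapsto-\int_\gamma\tau\cdot\partial_s\xi\dd s$ vanishes on divergence-free test fields. So there is a distribution $p$ on $\R^2$ with
    \begin{equation}
        \langle\nabla p,\xi\rangle=-\int_\gamma\tau\cdot\partial_s\xi\dd s\qquad\text{for all }\xi\in C_c^\infty(\R^2;\R^2).
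        \label{eq:pressure}
    \end{equation}
    Away from the image of $\gamma$, the distribution $p$ is a locally constant function.

    \textit{Step 2: Layers.}
    Cover the image of $\gamma$ by finitely many open rectangles as in Subsection~\ref{subsec:limits}. Pass to a subsequence along which the order of the arcs of $\Gamma_n$ in each rectangle is fixed. In one rectangle, with closed base $I$ centered at $0$, the curve $\gamma$ then consists of $C^1$ graphs $h_1\le\dots\le h_m$ that agree at $0$.

    We call the regions below $h_1$ and above $h_m$ the \emph{outer layers}, and we denote their pressures by $p_0$ and $p_m$. For $1\le j<m$, a \emph{pocket} of index $j$ is a component of $\{x\in I\mid h_j(x)<h_{j+1}(x)\}$. The pressure is constant between the two graphs over a pocket. A pocket is \emph{marginal} if it contains an endpoint of $I$. Over all the rectangles, there are finitely many outer layers and marginal pockets. Let $P$ be the largest of their pressures.

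    Put $\theta_i=\arctan h_i'$ and define the continuous functions
    \[
        Z_j(x)\coloneqq(p_0-P)x+\sum_{i=1}^j\sin\theta_i(x)\qquad(0\le j\le m).
    \]
    We claim that $Z_j$ is affine, with slope $\bar p-P$, on every pocket of index $j$ and pressure $\bar p$. Indeed, take $\xi=(0,\alpha(x)\beta(y))$ in \eqref{eq:pressure}, where $\alpha$ has small support in the pocket. Choose $\beta$ to rise from $0$ to $1$ in the bottom layer and to fall back to $0$ between $h_j$ and $h_{j+1}$. This gives
    \[
        (\bar p-p_0)\int\alpha\dd x=-\int\alpha'\sum_{i\le j}\sin\theta_i\dd x,
    \]
    which proves the claim. In the same way, $Z_0$ and $Z_m$ are affine on $I$, with the nonpositive slopes $p_0-P$ and $p_m-P$. Finally, for $1\le j<m$, the function
    \[
        W_j\coloneqq Z_{j+1}-2Z_j+Z_{j-1}=\sin\theta_{j+1}-\sin\theta_j
    \]
    has the sign of $(h_{j+1}-h_j)'$. It vanishes wherever $h_j=h_{j+1}$, since ordered $C^1$ graphs touch tangentially.

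    \textit{Step 3: Every $Z_j$ is nonincreasing.}
    Suppose that the maximum $\mu$ of $Z_j(y)-Z_j(x)$, taken over all $j$ and all $x\le y$ in $I$, is positive. Let $j$ be the largest index that attains it, at points $x<y$. Then $1\le j<m$.

    Assume that $x$ lies in a pocket of index $j$. If $Z_j$ had positive slope there, the pocket would not be marginal, and moving $x$ to the left would increase the difference. So the slope is nonpositive. Then $y$ is not in the closure of the pocket, because $\mu>0$. We may thus replace $x$ by the right endpoint of the pocket without decreasing the difference. Likewise, if $y$ lies in a pocket, we may replace it by the left endpoint of that pocket.

    We can therefore assume that $h_j=h_{j+1}$ at both $x$ and $y$. At these points $W_j=0$, so $Z_j$ is the average of $Z_{j-1}$ and $Z_{j+1}$. Hence $Z_{j+1}(y)-Z_{j+1}(x)=\mu$, which contradicts the choice of $j$.

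    \textit{Step 4: No pocket has pressure $P$.}
    On such a pocket $Z_j$ would be constant, so $W_j$ would be nonincreasing by Step 3. The pocket does not contain $0$, so it has an endpoint at which $h_j=h_{j+1}$ and $W_j=0$. Moving from that endpoint into the pocket, the gap $h_{j+1}-h_j$ could not increase. This is impossible.

    \textit{Conclusion.}
    By Step 4, $P$ is the pressure of some outer layer. Call an arc of $\gamma$ in one of the rectangles \emph{exposed} on its left or right side if it is the first or last arc there and that side faces an outer layer of pressure $P$.

    Suppose that an exposed arc shares a parameter value with an arc in another rectangle. Near the corresponding point, and for large $n$, a neighborhood of fixed size on the exposed side contains no other arc of $\Gamma_n$. So the layer on that side of the second arc has positive thickness at this point, and it has pressure $P$. By Step 4 it is an outer layer. Thus the second arc is exposed on the same side. Since the parameter circle is connected, all arcs are exposed on that side.

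    If $p_m=P$, then $\sin\theta_m=Z_m-Z_{m-1}$ is nondecreasing. If $p_0=P$, then $\sin\theta_1=Z_1-Z_0$ is nonincreasing. In both cases the arc bends toward its exposed side. Hence the tangent angle of $\gamma$ is monotone. Since the rotation index is $1$, $\gamma$ is a convex Jordan curve. Therefore $m=1$ in every rectangle, and $\sin\theta_1=Z_1-Z_0$ is affine. This means that the curvature is locally constant, so $\gamma$ is a circle.
\end{proof}

\subsection{Relaxation for large data}

\begin{theorem}
    \label{thm:relax}
    Let $\Gamma(t)$ be the maximal solution starting from any smooth Jordan curve, or from any datum of Theorem~\ref{thm:wp}.
    \begin{enumerate}
        \item[{\rm(i)}] Either $\limsup_{t\nearrow T_{\max}}\|\kappa(t)\|_{L^\infty}=\infty$, or $T_{\max}=\infty$ and the solution relaxes to a circle.
        \item[{\rm(ii)}] Suppose that $T_{\max}=\infty$, and that the unit tangents of $\Gamma(t)$ are equicontinuous in arclength as $t$ ranges over some set of infinite measure. Then the solution relaxes to a circle. This applies in particular if $\|\kappa(t)\|_{L^q}$ is bounded on such a set for some $q>1$.
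    \end{enumerate}
\end{theorem}

\begin{proof}
    By \eqref{eq:energy}, $\int_1^\infty\cD(\Gamma(t))\dd t\le\cL(\Gamma(1))$ for a global solution. In case (ii), the given set therefore contains times $t_n\ge1$ with $\cD(\Gamma(t_n))\to0$. By Proposition~\ref{prop:rigid}, a subsequence of the curves $\Gamma(t_n)$ converges in $C^1$ to a circle, after translation. Rescale so that this circle has radius $1$. By Remark~\ref{rem:examples}, these curves are $(\eps_0,r_0)$-flat with a common $r_0$. So Theorem~\ref{thm:circle} applies to $\Gamma(t_n)$ for some large $n$. A bound on $\|\kappa\|_{L^q}$ gives equicontinuity by H\"older's inequality. This proves (ii).

    For (i), suppose that the curvature stays bounded as $t\nearrow T_{\max}$. Then $T_{\max}=\infty$ by Theorem~\ref{thm:contact}, and (ii) applies.
\end{proof}

\begin{remark}
    \label{rem:open}
    We have not decided whether the first alternative in Theorem~\ref{thm:relax}(i) ever occurs. The following formal observation, which is not used above, suggests why this is difficult. Linearize \eqref{eq:BIE} about a straight tether of width $g$. A perturbation of the width with wavenumber $k$ decays at the rate
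    \[
        \frac{k^2}{\pi}\bigl(1-gk\,K_1(gk)\bigr)\sim\frac{g^2k^4}{2\pi}\log\frac1{gk}\qquad(gk\to0),
    \]
    where $K_1$ is the modified Bessel function. Up to a logarithm, a thin tether thus behaves like a solution of the thin-film equation $\partial_tg+\partial_x(g^n\partial_x^3g)=0$ with $n=2$.

    For that equation, positivity of general positive solutions is known only for $n\ge7/2$ \cite{BBD}. Formal asymptotics single out $n=2$ as the critical exponent for rupture \cite{KB}. For $0<n<1$, Hilder and Jansen \cite{HJ} have constructed finite-time rupture with a $C^2$ limiting profile. Theorem~\ref{thm:contact} shows that a Langmuir tether cannot rupture with bounded curvature.
\end{remark}

\end{document}
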